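\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\ES}{\mathrm{ES}}
\newcommand{\E}{\mathrm{E}}

\begin{document}

\title{Measuring Risk under Several Models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study convex risk measures that depend on a loss only through its distributions under a given family of probabilistic models. Wang and Ziegel (2021) extended Kusuoka's representation to finitely many mutually singular models and left the general case open. We give a max-min representation by mixtures of expected shortfalls. It holds for every finite atomless family and for every family with a randomization device. For dominated families we then determine when Kusuoka's form survives: exactly when the family has a boundedly complete sufficient $\sigma$-algebra. It thus holds for a normal model with unknown mean, and fails for two normal distributions with different means.
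\end{abstract}

\noindent\textbf{\textit{JEL codes---}} C44, D81, G32

\bigskip
\textit{Est modus in rebus, sunt certi denique fines.}\footnote{``Things have their measure; there are, after all, fixed bounds.'' Horace, \emph{Satires} I.1.}

\section{Introduction}

Someone who evaluates a random loss seldom relies on one probabilistic model. A bank computes the distribution of its losses in several scenarios, and a statistician computes it for each value of a parameter. The evaluation is then based on this list of distributions. Which evaluations of this kind reward diversification?

For one atomless model the answer is classical. Kusuoka (2001) showed that every law invariant coherent risk measure is a supremum of mixtures of expected shortfalls. Frittelli and Rosazza Gianin (2005) treated convex risk measures, and Jouini et al.\ (2006) showed that the continuity assumed in these results is automatic.

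Wang and Ziegel (2021) posed the question for a family $Q$ of models. They call a risk measure \emph{$Q$-based} if it depends only on the distributions of the loss under the members of $Q$. They obtained the analogue of Kusuoka's theorem for finitely many atomless and mutually singular models, and left the general case open. Mutual singularity allows one to rearrange a loss under each model without affecting the others. It also means that observing the state reveals the model, which excludes most statistical problems.\footnote{Two related extensions are due to Shen et al.\ (2024), who require law invariance on a sub-$\sigma$-algebra, and to Assa and Liu (2024), whose risk measures depend on the joint law of the loss and a given factor.}

We remove both mutual singularity and finiteness. Our standing assumption, divisibility, says that each event can be split in prescribed proportions under all models at once. For finite families this is just atomlessness.

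\paragraph{Criterion}
Every convex risk measure is a penalized worst-case expectation,
\[
\rho(X)=\max_{P}\left\{\int X\,dP-c(P)\right\}.
\]
Theorem \ref{thm:rep} shows that it is $Q$-based if and only if
\begin{equation}
\rho(X)=\max_{P}\left\{\min_{m\in\mathcal S(P)}m(X)-c(P)\right\},\label{eq:intro}
\end{equation}
where $\mathcal S(P)$ consists of the mixtures of expected shortfalls that dominate the expectation under $P$. These shortfalls are computed under all the measures whose values are determined by $Q$. The theorem also identifies the stochastic order that such risk measures respect.

\paragraph{A statistical boundary}
Kusuoka's formula has no inner minimum. Theorem \ref{thm:kus} shows that, for a dominated family, the minimum can always be dispensed with if and only if the family has a boundedly complete sufficient $\sigma$-algebra. Without one, some $Q$-based coherent risk measure is not a supremum of $Q$-based comonotonic additive coherent risk measures of any kind. So the condition that Lehmann and Scheffé (1950) introduced for testing and unbiased estimation marks the exact scope of Kusuoka's theorem.

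\paragraph{Method}
When models overlap, we cannot rearrange a loss model by model. We prove (\ref{eq:intro}) by mixing a small amount of an auxiliary distribution into the two distributions under comparison. A single spread of the auxiliary distribution can then be used repeatedly to pass from one to the other. For the necessity of completeness, we build a risk measure from the residual of the loss in a regression on a likelihood ratio. If it has a representation of Kusuoka's form, positive parts of likelihood ratios must again define measures determined by $Q$. This lattice property yields completeness.

\section{Preliminaries}

\subsection{Mathematics}

\paragraph{Basic notions}
Fix a measurable space $(S,\Sigma)$. Let $B$ be the space of bounded measurable functions, with supremum norm $\Vert\cdot\Vert$, and let $\Delta$ be the set of finitely additive probabilities. Throughout, $Q$ is a nonempty set of countably additive probabilities. We write
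\[
\bq(A)=(q(A))_{q\in Q},\qquad \int X\,d\bq=\left(\int X\,dq\right)_{q\in Q}.
\]
These are vectors in $\mathbb R^Q$. The \emph{range} of $\bq$ and the convex cone that it generates are
\[
R=\{\bq(A):A\in\Sigma\},\qquad C=\left\{\int Z\,d\bq: Z\geq0\text{ simple}\right\}.
\]

\paragraph{Sufficiency and completeness}
Suppose that $Q$ is dominated by a $\sigma$-finite measure. By Halmos and Savage (1949), it is then dominated by a countable mixture $\mu$ of its members, and a $\sigma$-algebra $\mathcal G\subseteq\Sigma$ is \emph{sufficient} if and only if each $dq/d\mu$ has a $\mathcal G$-measurable version. The $\sigma$-algebra is \emph{boundedly complete} if every bounded $\mathcal G$-measurable $Z$ with $\int Z\,d\bq=0$ vanishes $\mu$-almost everywhere.

\subsection{Risk measures}

Elements of $B$ are losses. A \emph{risk measure} is an increasing functional $\rho:B\to\mathbb R$ with $\rho(0)=0$ and $\rho(X+k)=\rho(X)+k$ for all constants $k$. It satisfies $|\rho(X)-\rho(Y)|\leq\Vert X-Y\Vert$. A convex risk measure has the representation
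\begin{equation}
\rho(X)=\max_{P\in\Delta}\left\{\int X\,dP-c(P)\right\},\qquad
c(P)=\sup_{Y\in B}\left\{\int Y\,dP-\rho(Y)\right\}\label{eq:dual}
\end{equation}
(Föllmer and Schied, 2016, Chapter 4).\footnote{Up to signs, these are the functionals that evaluate utility profiles in the variational preferences of Maccheroni et al.\ (2006).} We put $\operatorname{dom}c=\{P:c(P)<\infty\}$.

A convex risk measure is \emph{coherent} if it is positively homogeneous. We call it \emph{Choquet} if it is also additive on comonotonic pairs. By Schmeidler (1986), the Choquet risk measures are exactly the integrals
\[
\int X\,dv=\int_0^\infty v(X>x)\,dx+\int_{-\infty}^0\left[v(X>x)-1\right]dx,
\]
where $v:\Sigma\to[0,1]$ is increasing and submodular, with $v(\emptyset)=0$ and $v(S)=1$.

\section{Models and shortfalls}

\subsection{Models}

\begin{definition}
A risk measure $\rho$ is \emph{$Q$-based} if $\rho(X)=\rho(Y)$ whenever $X$ and $Y$ have the same distribution under each $q\in Q$.
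\end{definition}

\begin{definition}
The family $Q$ is \emph{divisible} if, for each $A\in\Sigma$ and $t\in[0,1]$, some event $E\subseteq A$ satisfies $\bq(E)=t\bq(A)$.
\end{definition}

Finitely many atomless probabilities form a divisible family, by Lyapunov's convexity theorem. An arbitrary family becomes divisible when a randomization device is added, that is, when $S=S_0\times[0,1]$ and the second coordinate is uniform and independent of the first under every model. Indeed, we can then take from each vertical section of $A$ the initial part that carries the fraction $t$ of its length.

\subsection{Shortfalls}

The models may determine measures other than their mixtures.

\begin{definition}
A \emph{$Q$-measure} is a finitely additive $p:\Sigma\to[0,\infty]$, with $p(\emptyset)=0$, such that $\bq(A)=\bq(A')$ implies $p(A)=p(A')$.
\end{definition}

Let $\mathcal M$ be the set of $Q$-measures with $p(S)\geq1$. For $p\in\mathcal M$, the set function $\min\{p,1\}$ is submodular. Its integral is the \emph{expected shortfall}
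\begin{equation}
\ES_p(X)=\int X\,d\min\{p,1\}=\min_{t\in\mathbb R}\left\{t+\int_t^\infty p(X>x)\,dx\right\}.\label{eq:es}
\end{equation}
The minimum is attained at $t=\inf\{x:p(X>x)<1\}$. If $p=q/\alpha$, then $\ES_p$ is the average of the worst fraction $\alpha$ of losses under $q$. Allowing infinite values accommodates essential suprema.

Let $\mathcal S$ be the closure, under pointwise convergence on $B$, of the convex hull of $\{\ES_p:p\in\mathcal M\}$. We call its elements \emph{mixtures of expected shortfalls}. They are $Q$-based Choquet risk measures, and $\mathcal S$ is compact by Tychonoff's theorem. For $P\in\Delta$, put
\[
\mathcal S(P)=\left\{m\in\mathcal S: m(Y)\geq\int Y\,dP\text{ for all }Y\in B\right\}.
\]
Finally, define the \emph{dominance relation}
\[
X\preceq Y\iff \ES_p(X)\leq\ES_p(Y)\quad\text{for all }p\in\mathcal M.
\]

\section{Representation with arbitrary models}

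Our first result restricts neither the number of models nor the way in which they overlap.

\begin{theorem}\label{thm:rep}
Let $Q$ be divisible, and let $\rho$ be a convex risk measure with penalty $c$ as in (\ref{eq:dual}). Each of the following conditions implies the others:
\begin{enumerate}
\item[(i)] $\rho$ is $Q$-based;
\item[(ii)] $X\preceq Y$ implies $\rho(X)\leq\rho(Y)$;
\item[(iii)] $\mathcal S(P)\neq\emptyset$ for each $P\in\operatorname{dom}c$ and, for all $X\in B$,
\[
\rho(X)=\max_{P\in\operatorname{dom}c}\left\{\min_{m\in\mathcal S(P)}m(X)-c(P)\right\};
\]
\item[(iv)] for all $X\in B$,
\[
\rho(X)=\min_{Y:\rho(Y)\leq0}\ \sup_{p\in\mathcal M}\left\{\ES_p(X)-\ES_p(Y)\right\}.
\]
\end{enumerate}
\end{theorem}

An expectation under $P$ usually cannot be computed from the distributions that the models provide. Condition (iii) replaces it by its best upper bound among mixtures of expected shortfalls. For coherent $\rho$ the penalty vanishes on its domain, so that
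\[
\rho(X)=\max_{P\in\operatorname{dom}c}\ \min_{m\in\mathcal S(P)}m(X).
\]
Convexity is a hypothesis of the theorem: we do not assert that every expression of this max-min form is convex. For a single model, (ii) is consistency with second order stochastic dominance (Dana, 2005; Föllmer and Schied, 2016). The passage from (ii) to (iv) follows Mao and Wang (2020).

\subsection{Interpretation of dominance}

Dominance under the members of $Q$ alone would not suffice in (ii). Let $q_1$ be uniform on $[0,1]$, and let $q_2$ have density $3/2$ on $A=[0,1/2]$ and $1/2$ on $A^c$. Under both models, $1_A$ is stochastically at least as large as $1_{A^c}$. Yet $3q_1-2q_2$ is a probability concentrated on $A^c$. Expectation under it is a $Q$-based risk measure that strictly reverses the ranking.

For finite families, such linear combinations are the only finite $Q$-measures. Moreover, the automatic continuity found by Jouini et al.\ (2006) persists.

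\begin{proposition}\label{pro:fin}
Let $Q$ consist of finitely many atomless probabilities.
\begin{enumerate}
\item[(i)] The finite $Q$-measures are the nonnegative elements of the linear span of $Q$.
\item[(ii)] If $\rho$ is a $Q$-based convex risk measure, then $\rho(X)\leq\liminf_k\rho(X_k)$ for every uniformly bounded sequence $X_k$ that converges pointwise to $X$.
\end{enumerate}
\end{proposition}

\subsection{The comonotonic case}

The $Q$-based Choquet risk measures can be described directly.

\begin{proposition}\label{pro:cho}
Let $Q$ be divisible. The $Q$-based Choquet risk measures are exactly the integrals $\int X\,d(\psi\circ\bq)$, where $\psi:R\to[0,1]$ satisfies $\psi(0)=0$, $\psi(\bq(S))=1$ and
\begin{equation}
\psi(s)\leq\psi(s+k),\qquad \psi(s)+\psi(s+k+k')\leq\psi(s+k)+\psi(s+k')\label{eq:psi}
\end{equation}
whenever $k,k'\in C$ and the arguments belong to $R$.
\end{proposition}

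For finitely many mutually singular models, $R$ is a cube and $C$ is the positive orthant. The second inequality then says that $-\psi$ is ultramodular, the condition that appears in Marinacci and Montrucchio (2005) and Wang and Ziegel (2021).

\section{Representation with complete models}

We now ask when Choquet risk measures generate all the coherent ones.

\begin{definition}
The family $Q$ has the \emph{Kusuoka property} if every $Q$-based coherent risk measure is a supremum of $Q$-based Choquet risk measures.
\end{definition}

Any general representation as a supremum of elements of $\mathcal S$ implies this property.

Let $Q$ be dominated and let $\mathcal G$ be sufficient. Write $F_X^{-1}(u\mid\mathcal G)$ for the conditional quantile function of $X$ under $\mu$. The conditional expected shortfalls of $X$ form the \emph{profile}
\[
\theta_X(\alpha)=\frac1\alpha\int_{1-\alpha}^1F_X^{-1}(u\mid\mathcal G)\,du,\qquad\alpha\in(0,1].
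\]
Profiles belong to the space $\mathcal E$ of bounded maps from $(0,1]$ to $L^\infty(\mathcal G,\mu)$, ordered pointwise. A \emph{mean} is a positive linear functional $\ell$ on $\mathcal E$ with $\ell(1)=1$.

\begin{theorem}\label{thm:kus}
A dominated divisible family $Q$ has the Kusuoka property if and only if it has a boundedly complete sufficient $\sigma$-algebra $\mathcal G$.

In this case, each map $X\mapsto\ell(\theta_X)$ is a $Q$-based Choquet risk measure. The $Q$-based convex risk measures are exactly the functionals
\begin{equation}
\rho(X)=\sup_{\ell}\left\{\ell(\theta_X)-\beta(\ell)\right\},\label{eq:kus}
\end{equation}
where $\beta$ is a $[0,\infty]$-valued function on means with infimum $0$. For coherent $\rho$, it can be chosen to take only the values $0$ and $\infty$.
\end{theorem}

Under completeness, knowing the distribution of a loss under every model amounts to knowing its conditional distribution given $\mathcal G$. The ``if'' part is therefore a conditional version of Kusuoka's theorem, close to the representation of coherent factor risk measures in Assa and Liu (2024). The main point is the converse. It is reminiscent of Bahadur (1957), who recovered a complete sufficient $\sigma$-algebra from the existence of best unbiased estimators.

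\begin{corollary}\label{cor:fin}
Finitely many atomless probabilities have the Kusuoka property if and only if their linear span has a basis of mutually singular probabilities.
\end{corollary}

Being $Q$-based depends only on the span of $Q$. So, among finite families, the case treated by Wang and Ziegel (2021) is the only one in which their representation holds, up to a change of basis.

For an example, observe a normal variable with unit variance and add a randomization device. If the mean ranges over a nondegenerate interval, the observation is complete and sufficient, and (\ref{eq:kus}) applies. If the mean ranges over a finite set with at least two elements, the Kusuoka property fails: every nonzero linear combination of the densities is analytic, so no two are mutually singular. Theorem \ref{thm:rep} applies in both cases.

\section{Conclusion}

With several models, convexity and dependence on distributions still force consistency with a family of expected shortfalls, and they yield a max-min representation. The simpler form that is familiar from one model is available, for dominated families, exactly under statistical completeness. Theorem \ref{thm:rep} and Proposition \ref{pro:cho} do not need domination. We have not determined what replaces completeness in Theorem \ref{thm:kus} for undominated families.

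\appendix

\section{Proofs}

Throughout this appendix, $Q$ is divisible and partitions are finite and measurable.

\subsection{Splitting and mixing}

\begin{lemma}\label{lem:split}
Let $\mathcal A$ be a partition.
\begin{enumerate}
\item[(a)] If $Z_1,\dots,Z_r\geq0$ are $\mathcal A$-measurable and $\sum_iZ_i\leq1$, there are disjoint events $E_i$ with $\bq(A\cap E_i)=\int_AZ_i\,d\bq$ for all $A\in\mathcal A$. If $\sum_iZ_i=1$, they can be chosen to cover $S$.
\item[(b)] Some measurable $V:S\to[0,1]$ satisfies $\bq(A\cap\{V\leq t\})=t\bq(A)$ for all $A\in\mathcal A$ and $t\in[0,1]$.
\item[(c)] If $p$ is a finite $Q$-measure, $t\in[0,1]$, and two events satisfy $\bq(E)=t\bq(A)$, then $p(E)=tp(A)$.
\end{enumerate}
\end{lemma}

We call a variable $V$ as in (b) a \emph{randomizer} for $\mathcal A$, and for any $\mathcal A$-measurable function.

\smallskip
\noindent\textbf{Proof} For (a), apply divisibility successively within each cell. When the $Z_i$ sum to $1$, the remainder is null under every model and can be added to $E_1$.

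For (b), choose inductively an event $E_i$ that halves each cell of the partition generated by $\mathcal A,E_1,\dots,E_{i-1}$. Then take $V=\sum_i2^{-i}1_{E_i}$.

For (c), let $V$ be a randomizer for $\{A,A^c\}$ and put $f(t)=p(A\cap\{V\leq t\})$. If $s+t\leq1$, the events $A\cap\{s<V\leq s+t\}$ and $A\cap\{V\leq t\}$ have the same vector. Hence $f(s+t)=f(s)+f(t)$. As $f$ is increasing, $p(E)=f(t)=tp(A)$.\hfill$\blacksquare$

\smallskip
The \emph{law} of a simple function $X$ is the map $\lambda_X:x\mapsto\bq(X=x)$. Given finitely many simple functions and $t\in[0,1]$, Lemma \ref{lem:split} provides an event $E$ that takes the fraction $t$ of each cell of the partition they generate. We say that $E$ is \emph{independent of them, with weight $t$}. If $W$ and $X$ are among these functions, then $W1_{E^c}+X1_E$ has law $(1-t)\lambda_W+t\lambda_X$. So the set $\mathcal L$ of laws is convex, and so is $R$.

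Given a $Q$-based convex risk measure $\rho$, define $r:\mathcal L\to\mathbb R$ by $r(\lambda_X)=\rho(X)$.

\begin{lemma}\label{lem:mix}
Let $W,X,Y$ be simple.
\begin{enumerate}
\item[(a)] If $X\leq Y$, then $r((1-t)\lambda_W+t\lambda_X)\leq r((1-t)\lambda_W+t\lambda_Y)$ for $t\in[0,1]$.
\item[(b)] For each integer $i\geq1$,
\[
\rho(X)\leq r\left(\left(1-\tfrac1i\right)\lambda_X+\tfrac1i\lambda_W\right)+\tfrac1i\Vert X-W\Vert.
\]
\end{enumerate}
\end{lemma}

\noindent\textbf{Proof} For (a), use the same independent event for both mixtures. For (b), partition $S$ into events $E_1,\dots,E_i$ independent of $W$ and $X$, each with weight $1/i$. The functions $X1_{E_j^c}+W1_{E_j}$ all have the displayed law, and their average is $X+(W-X)/i$. Convexity and the Lipschitz property give the inequality.\hfill$\blacksquare$

\subsection{Dominance and representation}

The next proof adapts the cancellation argument familiar from ordered monoids: an auxiliary term that permits one exchange can be reused for any number of exchanges.

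\begin{lemma}\label{lem:stop}
Let $\rho$ be a $Q$-based convex risk measure. Let $X,Y\in B$ take values in $\delta\mathbb Z$, where $\delta>0$. If
\[
\int(Y-t)^+d\bq-\int(X-t)^+d\bq\in C\qquad\text{for all }t\in\delta\mathbb Z,
\]
then $\rho(X)\leq\rho(Y)$.
\end{lemma}

\noindent\textbf{Proof} After replacing $\rho$ by $\rho(\delta\,\cdot)/\delta$ and translating, we may assume that $\delta=1$ and that $X,Y$ take values in $\{0,\dots,N\}$, with $N\geq2$. Put
\[
a_j=\int(X-j)^+d\bq,\qquad b_j=\int(Y-j)^+d\bq,\qquad d_j=b_j-a_j.
\]
All these vectors lie in $C$. By Lemma \ref{lem:split}(a), for small enough $\varepsilon\in(0,N^{-2}]$ there are pairwise disjoint events $E_0$ and $E_j,E_j',F_j$, for $1\leq j<N$, such that
\[
\bq(E_0)=\varepsilon d_0,\qquad\bq(E_j)=\bq(E_j')=\varepsilon d_j,\qquad\bq(F_j)=2\varepsilon a_j.
\]
Define
\[
U=\sum_{j=1}^{N-1}j\,1_{E_j\cup E_j'\cup F_j},\qquad
U^{\pm}=U+1_{E_0}\pm\sum_{j=1}^{N-1}\left(1_{E_j}-1_{E_j'}\right).
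\]

\smallskip
\noindent\textit{Step 1. $\lambda_{U^+}-\lambda_U=\varepsilon(\lambda_Y-\lambda_X)$.}

For integers $j,k$, the number $(j+1-k)^++(j-1-k)^+-2(j-k)^+$ equals $1$ if $j=k$ and $0$ otherwise. For $k\geq0$, the event $E_0$ contributes to the following difference only when $k=0$. Hence
\[
\int(U^+-k)^+d\bq-\int(U-k)^+d\bq=\varepsilon d_k,\qquad k=0,\dots,N.
\]
Subtracting consecutive equations gives
\[
\bq(U^+>k)-\bq(U>k)=\varepsilon\left[\bq(Y>k)-\bq(X>k)\right].
\]
All four functions take values in $\{0,\dots,N\}$, so the step follows.\hfill$\square$

\smallskip
\noindent\textit{Step 2. $r((1-\tau)\lambda+\tau\lambda_U)\leq r((1-\tau)\lambda+\tau\lambda_{U^+})$ for all $\lambda\in\mathcal L$ and $\tau\in[0,1]$.}

Let $\lambda=\lambda_W$, and let $E$ be independent of $W,U,U^+,U^-$ with weight $\tau$. Since $U^+$ and $U^-$ have the same law, so do the two functions $W1_{E^c}+U^\pm1_E$. Their average is at least $W1_{E^c}+U1_E$. Now use monotonicity and convexity.\hfill$\square$

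\smallskip
\noindent\textit{Step 3. $\lambda_U=\lambda_{U'}$ for some simple $U'\leq Y$.}

For $1\leq j<N$ we have $\lambda_U(j)=2\varepsilon b_j$. The functions $2\varepsilon(Y-j)^+$ sum to at most $1$. So Lemma \ref{lem:split}(a) gives disjoint events $G_j$ with $\bq(G_j)=2\varepsilon b_j$ and, after removing null events, $G_j\subseteq\{Y>j\}$. Take $U'=\sum_jj1_{G_j}$.\hfill$\square$

\smallskip
Fix $t\in(0,1)$, and for $s\in[0,1]$ put
\[
\lambda^s=(1-t)\left[(1-s)\lambda_X+s\lambda_Y\right]+t\lambda_U.
\]
Choose an integer $n$ so large that $\tau=(1-t)/(\varepsilon n)\leq t$. Then $\lambda^s=(1-\tau)\lambda+\tau\lambda_U$ for some $\lambda\in\mathcal L$. If $s\leq1-1/n$, Step 1 gives $\lambda^{s+1/n}=(1-\tau)\lambda+\tau\lambda_{U^+}$. Applying Step 2 $n$ times, we obtain $r(\lambda^0)\leq r(\lambda^1)$.

By Step 3 and Lemma \ref{lem:mix}(a), $r(\lambda^1)\leq\rho(Y)$. For $t=1/i$, Lemma \ref{lem:mix}(b) now yields $\rho(X)\leq\rho(Y)+\Vert X-U\Vert/i$. Since $U$ does not depend on $i$, we can let $i\to\infty$.\hfill$\blacksquare$

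\smallskip
To pass from $Q$-measures to the cone $C$, we use the standard construction of positive functionals from an order unit (see Goodearl, 1986).

\begin{lemma}\label{lem:sep}
Let $Z,Z'\geq0$ be simple, with $\int Z\,dp\leq\int Z'\,dp$ for every $Q$-measure $p$. Then $\int Z'\,d\bq-\eta\int Z\,d\bq\in C$ for every $\eta\in(0,1)$.
\end{lemma}

\noindent\textbf{Proof} Put $x=\int Z\,d\bq$, $y=\int Z'\,d\bq$ and
\[
F=\{z\in C: ty-z\in C\text{ for some }t>0\}.
\]
This is a convex cone containing $y$. For $z,z'\in C$, we have $z+z'\in F$ if and only if both $z$ and $z'$ lie in $F$.

Let $a$ be a linear functional on $F-F$ that is nonnegative on $F$. The function $\hat a$ equal to $a$ on $F$ and to $\infty$ on $C\setminus F$ is additive and positively homogeneous. So $\hat a\circ\bq$ is a $Q$-measure, and the hypothesis gives $\hat a(x)\leq a(y)$. Taking $a=0$ shows that $x\in F$.

If $y=0$, then $F=\{0\}$ and we are done. Otherwise, define
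\[
n(z)=\inf\{t\in\mathbb R:ty-z\in F\},\qquad z\in F-F.
\]
The set on the right is nonempty by the definition of $F$. It is bounded below because $F\subseteq\mathbb R_+^Q$ and $y$ has a positive coordinate. Thus $n$ is finite and sublinear.

By the Hahn--Banach theorem, some linear $a\leq n$ has $a(x)=n(x)$. For $z\in F$ we have $n(-z)\leq0$, so $a$ is nonnegative on $F$. Therefore $n(x)=a(x)\leq a(y)\leq n(y)\leq1$. It follows that $y/\eta-x\in F$.\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:rep}} (i) implies (ii). Let $X\preceq Y$. Rounding $X$ down and $Y$ up to $\delta\mathbb Z$ preserves this relation and changes each risk by at most $\delta$. After a translation, we may thus assume that $X,Y\geq0$ take values in $\delta\mathbb Z$.

Fix a $Q$-measure $p$ and put
\[
\pi_X(t)=\int(X-t)^+dp=\int_t^\infty p(X>x)\,dx.
\]
This function is convex, lower semicontinuous and nonincreasing, and it vanishes for large $t$. We claim that, for every $\sigma\geq0$,
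\begin{equation}
\inf_t\{\sigma t+\pi_X(t)\}\leq\inf_t\{\sigma t+\pi_Y(t)\}.\label{eq:conj}
\end{equation}
If $0<\sigma\leq p(S)$, the two sides are $\sigma\ES_{p/\sigma}(X)$ and $\sigma\ES_{p/\sigma}(Y)$, by (\ref{eq:es}). Both sides are $0$ if $\sigma=0$, and both are $-\infty$ if $\sigma>p(S)$. This proves (\ref{eq:conj}). The Fenchel--Moreau theorem then gives $\pi_X\leq\pi_Y$.

For $i\geq2$, let $X_i=X1_E$, where $E$ is independent of $X$ with weight $1-1/i$. For $t\geq0$, Lemma \ref{lem:sep} shows that
\[
\int(Y-t)^+d\bq-\int(X_i-t)^+d\bq=\int(Y-t)^+d\bq-\left(1-\tfrac1i\right)\int(X-t)^+d\bq\in C.
\]
For $t<0$, the left side is the same as for $t=0$. Lemmas \ref{lem:mix}(b) and \ref{lem:stop} give
\[
\rho(X)\leq\rho(X_i)+\Vert X\Vert/i\leq\rho(Y)+\Vert X\Vert/i.
\]
Let $i\to\infty$.

\smallskip
(ii) implies (iii) and (iv). Put $k(W,X)=\sup_{p\in\mathcal M}\{\ES_p(W)-\ES_p(X)\}$. Since $W-k(W,X)\preceq X$, we have
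\begin{equation}
\rho(W)\leq\rho(X)+k(W,X).\label{eq:k}
\end{equation}
In particular, $\rho(X)\leq k(X,Y)$ whenever $\rho(Y)\leq0$. Equality holds for $Y=X-\rho(X)$, which proves (iv).

Next fix $X\in B$ and $P\in\operatorname{dom}c$, and put
\[
f(m,W)=\int W\,dP-m(W)+m(X).
\]
This function is affine and continuous in $m$ on the compact convex set $\mathcal S$, and concave in $W\in B$. Under these conditions, the minimax theorem of Fan (1953) permits the exchange of minimum and supremum. With (\ref{eq:k}), we get
\[
\min_{m\in\mathcal S}\sup_{W\in B}f(m,W)=\sup_{W\in B}\left\{\int W\,dP-k(W,X)\right\}\leq c(P)+\rho(X).
\]
By positive homogeneity, $\sup_Wf(m,W)$ equals $m(X)$ if $m\in\mathcal S(P)$, and $\infty$ otherwise. Hence $\mathcal S(P)$ is nonempty and
\[
\int X\,dP-c(P)\leq\min_{m\in\mathcal S(P)}m(X)-c(P)\leq\rho(X).
\]
Together with (\ref{eq:dual}), this proves (iii).

\smallskip
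Each of (iii) and (iv) implies (i), because every element of $\mathcal S$ is $Q$-based.\hfill$\blacksquare$

\subsection{Completeness}

The necessity of completeness rests on the next lemma.

\begin{lemma}\label{lem:lat}
Suppose that $Q$ has the Kusuoka property. If $p$ and $p'$ are finite countably additive $Q$-measures, then the positive part $(p-p')^+$ is a $Q$-measure.
\end{lemma}

\noindent\textbf{Proof} We may assume that $p+p'\neq0$. Let $\nu$ be the probability proportional to $p+p'$, and write $p-p'=h\nu$ with $h\in B$. In this proof, $\E$, $\langle\cdot,\cdot\rangle$ and $\Vert\cdot\Vert_2$ refer to $\nu$. Let $\Pi$ be the orthogonal projection of $L^2(\nu)$ onto the span of $1$ and $h$.

By Lemma \ref{lem:split}(c), a randomizer $V$ for a partition is uniform and independent of that partition under $\nu$. The same lemma, applied to $p$ and $p'$, gives $\langle V-1/2,h\rangle=0$. So $\Pi V=1/2$.

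Let $D=\{Y\in B:-1\leq Y\leq2\}$. Since $h$ is bounded, there is $\kappa\in(0,1]$ such that $\kappa|Y-\Pi Y|\leq1$ almost everywhere for all $Y\in D$. Put
\[
G(Y)=\E Y+\frac\kappa2\Vert Y-\Pi Y\Vert_2^2+\frac\kappa{24}.
\]
This convex quadratic functional has gradient $1+\kappa(Y-\Pi Y)$. It is therefore increasing on $D$, for the $\nu$-almost everywhere order. Define
\begin{equation}
\rho(X)=\inf\left\{k+tG(Y):k\in\mathbb R,\ t>0,\ Y\in D,\ X\leq k+tY\ \nu\text{-a.e.}\right\}.\label{eq:test}
\end{equation}

\smallskip
\noindent\textit{Step 1. $\rho$ is a $Q$-based coherent risk measure, and $\rho\leq G$ on $D$. For every randomizer $V$, we have $\rho(V)=G(V)=1/2+\kappa/12$.}

The gradient of $G$ at $V$ is $g_V=1+\kappa(V-1/2)$, a probability density. Direct computation gives $G(V)=1/2+\kappa/12=\langle g_V,V\rangle$. By convexity, $G(Y)\geq\langle g_V,Y\rangle$ for all $Y$. Hence $\rho(X)\geq\langle g_V,X\rangle$.

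Taking $k=\sup X$, $Y=0$ and $t\downarrow0$ gives $\rho(X)\leq\sup X$. Taking $k=0$ and $t=1$ gives $\rho\leq G$ on $D$. Thus $\rho$ is finite, $\rho(0)=0$ and $\rho(V)=G(V)$. Monotonicity, translation invariance and positive homogeneity are clear from (\ref{eq:test}). Subadditivity follows from the convexity of $D$ and $G$.

For given $k$ and $t$, a feasible $Y$ exists if and only if $\nu(X>k+2t)=0$. The best choice is then the truncation of $(X-k)/t$ to $[-1,2]$. Moreover, $G(Y)$ depends only on $\E Y$, $\E Y^2$ and $\E hY$. Since $p$, $p'$ and $\nu$ are $Q$-measures, all these data are determined by the distributions of $X$ under $Q$.\hfill$\square$

\smallskip
The $Q$-based Choquet risk measures below $\rho$ form a compact set under pointwise convergence. By the Kusuoka property, one of them, say $I$, satisfies $I(V)=\rho(V)$ for a given randomizer $V$. All randomizers have the same distributions, so this equality holds for all of them. Let $v(A)=I(1_A)$.

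For a simple $Z$ with values in $[0,1]$, choose a randomizer $V$ for $Z$ and put
\[
\Psi(Z)=v(V>1-Z).
\]
The event on the right has vector $\int Z\,d\bq$. So $\Psi(Z)$ depends only on $\int Z\,d\bq$. By using a common randomizer for two functions, we see that $\Psi$ is increasing and that
\begin{equation}
\Psi(Z\vee Z')+\Psi(Z\wedge Z')\leq\Psi(Z)+\Psi(Z').\label{eq:sub}
\end{equation}
We compare $\Psi$ with
\[
\Gamma(Z)=\E\gamma(Z),\qquad\gamma(z)=z+\frac\kappa2z(1-z),
\]
which satisfies (\ref{eq:sub}) with equality.

\smallskip
\noindent\textit{Step 2. $\Psi\geq\Gamma$.}

Let $V$ be a randomizer and $X\in B$. For small $\varepsilon>0$ we have $V-\varepsilon X\in D$. Sublinearity of $I$ gives
\[
I(V)\leq G(V-\varepsilon X)+\varepsilon I(X)=I(V)-\varepsilon\langle g_V,X\rangle+\varepsilon I(X)+O(\varepsilon^2).
\]
Hence $I(X)\geq\langle g_V,X\rangle$. If $V$ is a randomizer for $Z$ and $X=1_{\{V>1-Z\}}$, the right side equals $\Gamma(Z)$.\hfill$\square$

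\smallskip
\noindent\textit{Step 3. For every simple $W$ with $\Vert W\Vert\leq1/4$,}
\begin{equation}
\int_{1/4}^{3/4}\left[\Psi(u+W)-\Gamma(u+W)\right]du\leq\frac\kappa2\Vert W-\Pi W\Vert_2^2.\label{eq:gap}
\end{equation}

Let $V$ be a randomizer for $W$. For $u\in[-1,2]$, let $Z_u$ be the truncation of $u+W$ to $[0,1]$. The events $\{V+W>1-u\}$ and $\{V>1-Z_u\}$ differ by an event that is null under every model. Thus the Choquet formula gives
\[
I(V+W)=-1+\int_{-1}^2\Psi(Z_u)\,du.
\]
Since $\int_0^1\gamma(z)\,dz=1/2+\kappa/12$, Fubini's theorem gives
\[
G(V)+\E W=-1+\int_{-1}^2\Gamma(Z_u)\,du.
\]
Finally, $V-1/2$ is orthogonal to both $W$ and $\Pi W$, so
\[
I(V+W)\leq G(V+W)=G(V)+\E W+\frac\kappa2\Vert W-\Pi W\Vert_2^2.
\]
These three relations bound $\int_{-1}^2[\Psi(Z_u)-\Gamma(Z_u)]\,du$ by the right side of (\ref{eq:gap}). The integrand is nonnegative by Step 2, and $Z_u=u+W$ for $u\in[1/4,3/4]$.\hfill$\square$

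\smallskip
\noindent\textit{Step 4. $\Psi$ extends continuously, in the supremum norm, to the set $\mathcal Z$ of measurable functions with values in $[1/16,1]$.}

Let $Z,Z'\in\mathcal Z$ be simple, with $\Vert Z-Z'\Vert\leq1/(16i)$ for an integer $i\geq1$. Then $Z'\geq(1-1/i)Z$. Apply Lemma \ref{lem:mix}(b) to $I$, with $X=1_{\{V>1-Z\}}$ and $W=0$. It gives
\[
\Psi(Z')\geq\Psi\left(\left(1-\tfrac1i\right)Z\right)\geq\Psi(Z)-\tfrac1i.
\]
By symmetry, $\Psi$ is uniformly continuous on the simple functions in $\mathcal Z$. These are dense in $\mathcal Z$.\hfill$\square$

\smallskip
The extension still satisfies (\ref{eq:sub}) and $\Psi\geq\Gamma$. Fix $\eta>0$ with $\eta\Vert h\Vert<1/8$. In (\ref{eq:gap}), let $W$ converge uniformly to $\eta h$. The right side tends to $0$, because $\Pi h=h$. The limiting integrand is nonnegative and continuous in $u$, so it vanishes. In particular, $\Psi=\Gamma$ at $1/2+\eta h$. Taking $W=0$ shows in the same way that $\Psi=\Gamma$ at the constant $1/2$.

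Let $Z=1/2+\eta h^+$ and $Z'=1/2-\eta h^-$ be the maximum and the minimum of these two functions. By (\ref{eq:sub}),
\[
\Psi(Z)+\Psi(Z')\leq\Gamma(1/2+\eta h)+\Gamma(1/2)=\Gamma(Z)+\Gamma(Z').
\]
Since $\Psi\geq\Gamma$, we conclude that $\Psi(Z)=\Gamma(Z)$.

Now suppose that $\bq(A)=\bq(A')$, and put $f=1_A-1_{A'}$. Adding a small multiple of $f$ to a simple approximation of $Z$ does not change its integral with respect to $\bq$. By continuity, for all $\varepsilon$ near $0$,
\[
\Gamma(Z+\varepsilon f)\leq\Psi(Z+\varepsilon f)=\Psi(Z)=\Gamma(Z).
\]
The derivative of the left side at $\varepsilon=0$ must therefore vanish:
\[
0=\E\left[\gamma'(Z)f\right]=\E f-\kappa\eta\,\E\left[h^+f\right].
\]
As $\E f=0$, we obtain $\int_Ah^+d\nu=\int_{A'}h^+d\nu$. Hence $(p-p')^+=h^+\nu$ is a $Q$-measure.\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Theorem \ref{thm:kus}} \emph{Necessity.} Let $L_0$ consist of the $f\in L^1(\mu)$ such that $f\mu$ is a difference of two finite countably additive $Q$-measures. This linear space contains $1$ and every $dq/d\mu$. By Lemma \ref{lem:lat}, it is closed under taking positive parts. Its closure $L$ is thus a closed vector sublattice of $L^1(\mu)$ that contains the constants.

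It follows that $\mathcal G=\{A\in\Sigma:1_A\in L\}$ is a $\sigma$-algebra. For $f\in L$, the functions $\min\{1,k(f-t)^+\}$ converge to $1_{\{f>t\}}$, so $f$ is $\mathcal G$-measurable. Hence $L=L^1(\mathcal G,\mu)$. In particular, $\mathcal G$ is sufficient.

For completeness we use the extreme point argument of Lindenstrauss (1966). The set
\[
K=\left\{W\in L^\infty(\mu):0\leq W\leq1,\ \int W\,d\bq=\tfrac12\bq(S)\right\}
\]
is convex and weak* compact. Suppose that $W\in K$ and that $\delta\leq W\leq1-\delta$ on an event $A$ with $\mu(A)>0$, for some $\delta>0$. Choose $E\subseteq A$ with $\bq(E)=\bq(A)/2$. Both functions $W\pm\delta(1_E-1_{A\setminus E})$ then lie in $K$. So every extreme point of $K$ is an indicator $1_A$, with $\bq(A)=\bq(A^c)$.

For such $A$, we have $\int_Af\,d\mu=\frac12\int f\,d\mu$ for all $f\in L_0$, hence for all $f\in L$. By the Krein--Milman theorem,
\[
\int fW\,d\mu=\tfrac12\int f\,d\mu\qquad\text{for all }f\in L\text{ and }W\in K.
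\]
Let $Z$ be bounded and $\mathcal G$-measurable, with $\int Z\,d\bq=0$. Take $f=Z$ and $W=1/2+\varepsilon Z$ for small $\varepsilon>0$. We obtain $\int Z^2d\mu=0$. Thus $\mathcal G$ is boundedly complete.

\medskip
\emph{Sufficiency.} Let $\mathcal G$ be sufficient and boundedly complete.

\smallskip
\noindent\textit{Step 1. For each mean $\ell$, the map $X\mapsto\ell(\theta_X)$ is a $Q$-based Choquet risk measure.}

By sufficiency, $\bq(A)=\int\mu(A\mid\mathcal G)\,d\bq$. By bounded completeness, $\bq(A)$ therefore determines $\mu(A\mid\mathcal G)$. So the distributions of $X$ under $Q$ determine $\theta_X$.

Ordinary expected shortfall is increasing, translation invariant, sublinear and comonotonic additive. Applying these properties under regular conditional distributions of pairs $(X,Y)$, we see that $X\mapsto\theta_X$ has them too. They are preserved by $\ell$.\hfill$\square$

\smallskip
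\noindent\textit{Step 2. To each $X\in B$ we can assign $X^*\in B$, with the same distributions under $Q$, so that $\theta_{tX^*+(1-t)Y^*}=t\theta_X+(1-t)\theta_Y$ for all $X,Y$ and $t\in[0,1]$.}

Fix a randomizer $V$, modified on a null event so as to take values in $(0,1)$. Bounded completeness gives $\mu(V\leq u\mid\mathcal G)=u$. So $V$ is independent of $\mathcal G$, as in the theorem of Basu (1955). Put $X^*=F_X^{-1}(V\mid\mathcal G)$. It has the same conditional distribution as $X$, and hence the same distribution under each model. The conditional quantile function of $tX^*+(1-t)Y^*$ is the corresponding combination of those of $X$ and $Y$.\hfill$\square$

\smallskip
Now let $\rho$ be a $Q$-based convex risk measure.

\smallskip
\noindent\textit{Step 3. If $\theta_X\leq\theta_Y$, then $\rho(X)\leq\rho(Y)$.}

By rounding $X$ down and $Y$ up, we may assume that both take values in $\delta\mathbb Z$. Profiles are continuous in $\alpha$, so their inequality holds for all $\alpha$ outside a single null event. The conjugacy argument used for (\ref{eq:conj}), applied to the conditional distributions, shows that
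\[
Z_t=\E_\mu\left[(Y-t)^+-(X-t)^+\mid\mathcal G\right]\geq0.
\]
For small $\varepsilon>0$, the event $\{V\leq\varepsilon Z_t\}$ has vector
\[
\varepsilon\int Z_t\,d\bq=\varepsilon\int\left[(Y-t)^+-(X-t)^+\right]d\bq.
\]
So Lemma \ref{lem:stop} applies.\hfill$\square$

\smallskip
Define $J:\mathcal E\to\mathbb R$ by $J(\xi)=\inf\{\rho(Y):\theta_Y\geq\xi\}$. By Step 3, $J$ is finite and $J(\theta_X)=\rho(X)$. By Step 2, it is convex. It is also increasing and translation invariant, and hence norm continuous. So $J$ has a subgradient at every point, and every subgradient is a mean. This gives (\ref{eq:kus}), with the supremum attained, for
\[
\beta(\ell)=\sup_{\xi\in\mathcal E}\{\ell(\xi)-J(\xi)\}.
\]
Since $J(0)=0$, the minimum of $\beta$ is $0$. Conversely, Step 1 shows that (\ref{eq:kus}) always defines a $Q$-based convex risk measure.

Finally, let $\rho$ be coherent. If $\beta(\ell)<\infty$, positive homogeneity gives $\ell(\theta_Y)\leq\rho(Y)$ for all $Y$. As $\beta\geq0$, it follows that $\rho(X)=\max\{\ell(\theta_X):\beta(\ell)<\infty\}$. By Step 1, $Q$ has the Kusuoka property.\hfill$\blacksquare$

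\subsection{Remaining proofs}

\noindent\textbf{Proof of Proposition \ref{pro:fin}} (i) Nonnegative elements of the span of $Q$ are clearly $Q$-measures. Conversely, let $p$ be a finite $Q$-measure, and let $Z$ be simple with $\int Z\,d\bq=0$. For small $\varepsilon>0$, apply Lemma \ref{lem:split}(a) to $1/2+\varepsilon Z$. The resulting event $E$ has $\bq(E)=\bq(S)/2$.

Lemma \ref{lem:split}(c) gives both $p(E)=p(S)/2$ and, when applied cell by cell, $p(E)=\int(1/2+\varepsilon Z)\,dp$. Hence $\int Z\,dp=0$. A linear functional that vanishes on the common kernel of finitely many linear functionals lies in their span.

(ii) After a translation, we may assume that $X_k\geq1$ for all $k$. Fix $\delta\in(0,1)$, and choose $W\geq0$ with values in $\delta\mathbb Z$ and $X-2\delta\leq W\leq X-\delta$. The indicators of the events $A_k=\{X_k\geq W\}$ converge pointwise to $1$.

Let $H$ be a level set of $W$. The linear map $Z\mapsto\int_HZ\,d\bq$ on simple functions has finite dimensional range, and so it has a continuous linear right inverse on that range. The vectors $\bq(H\cap A_k)-\bq(H)$ lie in the range and tend to $0$. Thus, given $i\geq2$, for large $k$ they are images of functions of norm at most $1/i$. For such $k$,
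\[
\bq(H\cap A_k)-\left(1-\tfrac1i\right)\bq(H)\in C.
\]
Let $E$ be independent of $W$ with weight $1-1/i$. Summing over the finitely many level sets, we see that the pair $W1_E$, $W1_{A_k}$ satisfies the hypothesis of Lemma \ref{lem:stop} for large $k$. With Lemma \ref{lem:mix}(b), this gives
\[
\rho(X)-2\delta-\Vert W\Vert/i\leq\rho(W1_E)\leq\rho(W1_{A_k})\leq\rho(X_k).
\]
Let $k\to\infty$, then $i\to\infty$, and then $\delta\to0$.\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Proposition \ref{pro:cho}} Suppose that $\psi$ satisfies (\ref{eq:psi}). Take $s=\bq(A\cap A')$, $k=\bq(A\setminus A')$ and $k'=\bq(A'\setminus A)$. This shows that $\psi\circ\bq$ is increasing and submodular. Its integral is plainly $Q$-based.

Conversely, let $\rho$ be a $Q$-based Choquet risk measure, and define $\psi(\bq(A))=\rho(1_A)$. Fix $i\geq2$ and put $\eta=1-1/i$. By Lemma \ref{lem:mix},
\begin{equation}
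\psi(s)-1/i\leq\psi(\eta s)\leq\psi(s)\qquad\text{for all }s\in R.\label{eq:ray}
\end{equation}
Let $s,k,k'$ be as in (\ref{eq:psi}), with $k=\int Z\,d\bq$ and $k'=\int Z'\,d\bq$ for simple $Z,Z'\geq0$. Choose an integer $n\geq\max\{1,i\Vert Z+Z'\Vert\}$. Since $R$ is convex, it contains the points
\[
s_{jl}=s+\frac jnk+\frac lnk',\qquad0\leq j,l\leq n.
\]
If $s_{jl}=\bq(A)$, then $\eta1_A+\eta(Z+Z')/n\leq1$. So there are three disjoint events with vectors $\eta s_{jl}$, $\eta k/n$ and $\eta k'/n$. For $j,l<n$, submodularity gives
\[
\psi(\eta s_{jl})+\psi(\eta s_{j+1,l+1})\leq\psi(\eta s_{j+1,l})+\psi(\eta s_{j,l+1}).
\]
Sum over $j$ and $l$, and then let $i\to\infty$ using (\ref{eq:ray}). This proves the second inequality in (\ref{eq:psi}). For the first, take $k'=0$ and use monotonicity in place of submodularity.\hfill$\blacksquare$

\medskip
\noindent\textbf{Proof of Corollary \ref{cor:fin}} If the span of $Q$ has a basis of mutually singular probabilities, partition $S$ into events that carry them. This partition generates a sufficient and boundedly complete $\sigma$-algebra.

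Conversely, let $\mathcal G$ be sufficient and boundedly complete. The map $Z\mapsto\int Z\,d\bq$ is injective on $L^\infty(\mathcal G,\mu)$. So, up to null events, $\mathcal G$ is generated by atoms $A_1,\dots,A_d$, where $d$ is at most the dimension of the span of $Q$. By sufficiency, each $q\in Q$ is a mixture of the probabilities $\mu(\cdot\mid A_j)$. These therefore form a basis of the span. The corollary now follows from Theorem \ref{thm:kus}.\hfill$\blacksquare$

\end{document}
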